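\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\oC}{\overline{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\textbf{Optimal Mechanisms Can Resist a Ring of Known Size,\\[2pt] but Not an Unknown Ring}}

\vspace{.2cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A principal contracts with privately informed agents, some of whom may form a ring that coordinates its reports and exchanges money. Che and Kim (2006) showed that such collusion need not cost the principal anything, provided that she can name the ring, or at least two of its members. Their work leaves open whether this knowledge is needed. We settle the question for independent private values. Given a family of possible rings, the optimal payoff is attained by a weakly collusion-proof mechanism in every finite environment if and only if no agent's indicator vector is a linear combination of the indicator vectors of the possible rings containing him. In particular, it is enough to know the size of the ring, and it is not enough to know one member. The obstruction also appears in the standard single-item auction: with three or more regular bidders whose monopoly prices are not all equal, auctions that resist every ring cannot even approach Myerson's revenue.
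\end{abstract}

\section{Introduction}
Consider a \emph{principal} who must make a decision that affects several \emph{agents}, each of whom privately knows his own preferences. She might be a seller who faces a group of bidders. She asks for reports, and commits to a rule that turns the reports into a decision and payments. Such a rule is called a \emph{mechanism}. It is \emph{optimal} if it maximizes her expected payoff among the mechanisms in which each agent is willing to take part and to report truthfully. When three bidders have independent values that are uniform on $[0,1]$, the second-price auction with reserve price $0.5$ is optimal \cite{mye81}.

This auction is easy to manipulate in groups. If the values are $0.9$, $0.8$ and $0.3$, then the first bidder should win and pay $0.8$. But if the first two bidders form a \emph{ring} and the second bids zero, the price drops to $0.5$, and the two have $0.3$ to share.

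A ring has a weakness, however: its members do not know each other's preferences, and can lie to each other as well as to the principal. Laffont and Martimort \cite{lm97,lm00} therefore model collusion as a side contract that must itself be incentive compatible. Che and Kim \cite{ck06} showed that in a broad class of environments the principal can exploit this weakness so well that collusion costs her nothing.

Their mechanisms are built around knowledge of who colludes. Their main results concern the ring of all agents, and their extension to smaller rings needs two agents who are known to be members. There are several reasons to want to do without such knowledge. First, rings are usually illegal, so their membership is secret. Second, evidence of collusion may suggest how many firms are involved without revealing which ones. Third, a public buyer may be unable to write rules that single out suspects. If the goal is efficiency, no knowledge is needed: Safronov \cite{saf18} gives one efficient mechanism that resists all rings. To our knowledge, it has remained open whether the same is true for a principal who maximizes her own payoff.

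We show that it is not, and we determine exactly what the principal must know when values are private and independent. We describe her knowledge by the family of rings that she considers possible, and give a linear-algebraic condition on this family that is necessary and sufficient for her to deter collusion at no cost in every finite environment. The condition holds if she knows only how many agents collude. It fails if she knows only one colluder, or only that the number of colluders is one of two values. We also show that a seller of a single item who knows nothing about the ring must give up revenue to deter it, as soon as there are three bidders and two of them have different monopoly prices.

\section{Related Work}
The closest work is that of Che and Kim \cite{ck06}. They make the principal's payoff independent of the reports, in effect selling the enterprise to the agents. Their results for the ring of all agents also cover correlated types, which we do not treat. Their result for smaller rings requires that the outsiders' incentives can be protected by an ex post incentive compatible and ex post individually rational mechanism; in return it gives a more robust guarantee than ours (see Remark~\ref{rem:robust}). Pavlov \cite{pav08} and Che and Kim \cite{ck09} study auctions in which a given cartel structure can also coordinate participation. Gorelkina \cite{gor18} designs an optimal auction that resists a different form of collusion, based on information sharing.

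Safronov \cite{saf18} and Cs\'oka, Liu, Rodivilov and Teytelboym \cite{clrt24} construct efficient mechanisms in which every group of agents pays the expected externality of its joint report; see \cite{cso26} for a recent account. One part of our payment rule is their construction, applied to virtual valuations in the sense of Myerson \cite{mye84} (see also \cite{cdw16}). That part alone gives individual agents the wrong incentives. We repair it and offset the repair with terms that depend only on other agents' reports. Such terms are used by d'Aspremont and G\'erard-Varet \cite{agv79} to control the total payment of all agents, and by Neyman and Roughgarden \cite{nr21} to control the total reward of every coalition of forecasters at once.

Other work on unknown coalitions uses different solution concepts or objectives. It includes dominant-strategy mechanisms \cite{gh05,cm12}, belief-free implementation \cite{gy22}, efficiency under correlated information \cite{guo20}, approximately optimal revenue against intermediaries \cite{abgp21}, and auctions that use side information about the colluders \cite{kda25}. Impossibility results for rings that act as a single agent do not answer our question, since in Che and Kim's theory it is the private information inside the ring that protects the principal.

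\section{Preliminaries}\label{sec:prelims}
The set of agents is $N=\{1,\dots,n\}$. For $C\subseteq N$ we write $\oC=N\setminus C$, and $\one_C\in\RR^n$ is the indicator vector of $C$.

\paragraph{Mechanisms}
An \emph{environment} consists of a set $X$ of outcomes, independent random types $\theta_i\in\Theta_i$, a valuation $v_i(x,\theta_i)$ for each agent, and a valuation $v_0(x)$ for the principal. Everyone is risk neutral, payoffs are linear in money, and valuations extend linearly to lotteries. The environment is \emph{finite} if $X$ and all $\Theta_i$ are finite and every type has positive probability. We also consider \emph{regular auctions}. In these, the outcome gives one item to an agent or to nobody, $v_0=0$, and $v_i(x,s)=s\one\{x=i\}$. The type $\theta_i$ has distribution function $F_i$ with a positive $C^1$ density $f_i$ on $[0,\bar\theta_i]$, and the virtual value
\[\varphi_i(s)=s-\frac{1-F_i(s)}{f_i(s)}\]
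has positive derivative. Its zero $r_i\in(0,\bar\theta_i)$ is the \emph{monopoly price} of bidder $i$. All maps are measurable and each payment function is bounded, though we impose no common bound.

A \emph{mechanism} $(q,t)$ maps each report profile $\theta$ to a lottery $q(\theta)$ over outcomes and to payments $t_i(\theta)$. If agent $i$ has type $s$ and reports $s'$ while the others are truthful, his expected payoff is
\[U_i(s,s')=\EE[v_i(q(s',\theta_{-i}),s)]-T_i(s'),\qquad\text{where } T_i(s')=\EE[t_i(s',\theta_{-i})].\]
We call $T_i$ his \emph{interim payment} and write $U_i(s)=U_i(s,s)$. The mechanism is \emph{incentive compatible for $i$} if $U_i(s)\ge U_i(s,s')$ for all $s,s'$. It is \emph{feasible} if it is incentive compatible for every agent and $U_i(s)\ge0$ for all $i,s$. Its \emph{value} is $\EE[v_0(q(\theta))+\sum_it_i(\theta)]$. We let $\OPT$ be the largest value of a feasible mechanism.

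\paragraph{Side contracts}
A \emph{ring} is a set $C$ of at least two agents. As in \cite{lm97,ck06}, it forms after the agents have accepted the mechanism. Its members report their types $\theta_C$ to a mediator, who does three things, possibly at random.
\begin{enumerate}[label=(\roman*),nosep]
\item The mediator submits reports $\hat\theta_C$ on behalf of the members.
\item The mediator may \emph{reallocate}, replacing the realized outcome $x$ by an outcome $x'$ with $v_0(x')=v_0(x)$ and $v_j(x',\cdot)=v_j(x,\cdot)$ for all $j\notin C$. In an auction, this allows the item to be passed between members.
\item The mediator collects side payments $y_i(\theta_C)$ with $\sum_{i\in C}y_i(\theta_C)=0$.
\end{enumerate}
Outsiders report truthfully. Composing the mediator with $(q,t)$ gives a new mechanism $(\tilde q,\tilde t)$, with interim payments $\tilde T_i$ and payoffs $\tilde U_i$. The mediator's rule is a \emph{side contract} if $(\tilde q,\tilde t)$ is incentive compatible for every member of $C$.

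A member who refuses the side contract receives his payoff from truthful play of $(q,t)$. Accordingly, a side contract is \emph{profitable} if $\tilde U_i(s)\ge U_i(s)$ for all $i\in C$ and all $s$, with at least one strict inequality. For $\delta>0$, it is \emph{$\delta$-profitable} if $\tilde U_i(s)\ge U_i(s)+\delta$ for all $i\in C$ and all $s$. Given a family $\CC$ of rings, a mechanism is \emph{$\CC$-proof} if no ring in $\CC$ has a profitable side contract. This is weak collusion-proofness \cite{lm00,ck09}, required of one mechanism for all rings in $\CC$.

\begin{remark}
Our negative results also apply when the agents send simultaneous messages from arbitrary sets. An equilibrium of such a game induces a mechanism as defined above, and a ring can imitate the report $\hat\theta_C$ by sending the equilibrium messages of those types.
\end{remark}

A ring can divide its expected bill however it likes. The proof is the balancing argument of \cite{agv79}.

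\begin{lemma}\label{lem:split}
Fix steps (i) and (ii) of a mediator for $C$. Let $\tilde T_i:\Theta_i\to\RR$, for $i\in C$, be bounded functions such that $\sum_{i\in C}\EE[\tilde T_i(\theta_i)]$ equals the ring's expected total payment to the principal. Then some choice of side payments makes the $\tilde T_i$ the members' interim payments.
\end{lemma}

\begin{proof}
Let $\Delta_i(s)$ be $\tilde T_i(s)$ minus the expected payment of $i$ to the principal when he reports $s$ to the mediator. Then $\sum_{i\in C}\EE[\Delta_i]=0$. The side payments
\[y_i(\theta_C)=\Delta_i(\theta_i)-\frac1{|C|-1}\sum_{j\in C\setminus\{i\}}\big(\Delta_j(\theta_j)-\EE[\Delta_j]\big)\]
sum to zero and satisfy $\EE[y_i\mid\theta_i]=\Delta_i(\theta_i)$.
\end{proof}

We can now state the problem precisely: \textbf{For which families $\CC$ is there always a feasible $\CC$-proof mechanism of value $\OPT$? Is the family of all rings one of them?}

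\medskip
For $\CC=\{N\}$, Che and Kim's solution applies. Among the optimal mechanisms, take one that maximizes the agents' total expected payoff. Without changing the interim payments, rearrange the payments so that $v_0(q(\theta))+\sum_it_i(\theta)=\OPT$ at every profile. A profitable side contract would then produce an optimal mechanism that is better for the agents, which is impossible. The argument breaks down for a smaller ring, because such a ring can gain at the expense of the outsiders.

\section{A Characterization of the Families of Rings That Can Be Resisted}\label{sec:main}
The answer depends on whether an agent can be singled out by adding and subtracting the possible rings to which he belongs.

\begin{defin}
A family $\CC$ of rings \emph{isolates} agent $i$ if $\one_{\{i\}}$ lies in the linear span of $\{\one_C: C\in\CC,\ i\in C\}$.
\end{defin}

By linear algebra, $\CC$ does not isolate $i$ exactly when there is a vector $w^i\in\RR^n$ with
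\begin{equation}\label{eq:w}
w^i_i=1\qquad\text{and}\qquad\sum_{j\in C}w^i_j=0\quad\text{for every $C\in\CC$ that contains $i$.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\CC$ be a family of rings.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\CC$ isolates no agent, then every finite environment has a feasible $\CC$-proof mechanism of value $\OPT$.
\item If $\CC$ isolates some agent, then there are a finite environment and a $\delta>0$ such that, in every feasible mechanism of value at least $\OPT-\delta$, some ring in $\CC$ has a $\delta$-profitable side contract. This side contract does not reallocate.
\end{enumerate}
\end{theorem}

Here is what the theorem says about some natural states of knowledge.
\begin{itemize}
\item \emph{The size is known.} If all rings in $\CC$ have size $k$, then $w^i_j=-1/(k-1)$ for $j\ne i$ satisfies Equation~\ref{eq:w}, so part (a) applies.
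\item \emph{Two members are known, or any two possible rings are nested or disjoint.} Each agent $i$ then has a partner $j$ who belongs to every possible ring containing $i$. Part (a) applies with $w^i=\one_{\{i\}}-\one_{\{j\}}$.
\item \emph{At most one member is known.} For $n\ge3$, the rings containing agent $1$ isolate him, since $\one_{\{1\}}=\one_{\{1,2\}}+\one_{\{1,3\}}-\one_{\{1,2,3\}}$. Part (b) applies, in particular to the family of all rings.
\item \emph{The size is one of two values.} The average of $\one_C$ over the rings of size $k$ containing $i$ is $\one_{\{i\}}+\frac{k-1}{n-1}\one_{N\setminus\{i\}}$. The span of two different vectors of this form contains $\one_{\{i\}}$, so part (b) applies.
\end{itemize}

The environment in part (b) is designed to handle every isolating family. Our second theorem shows that both phenomena also occur in ordinary auctions.

\begin{theorem}\label{thm:auction}
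Consider a regular auction.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\CC$ isolates no agent, then some feasible $\CC$-proof mechanism has revenue $\OPT$.
\item Suppose that $n\ge3$, that the monopoly prices $r_1,\dots,r_n$ are not all equal, and that $\CC$ contains every ring of size at least $n-2$. Then there is a $\delta>0$ such that, in every feasible mechanism with revenue at least $\OPT-\delta$, some ring in $\CC$ has a $\delta$-profitable side contract.
\end{enumerate}
\end{theorem}

For example, let three bidders have values uniform on $[0,1]$, $[0,1]$ and $[0,2]$. One optimal auction resists all three pairs, and another resists the ring of all three bidders. No auction with revenue sufficiently close to optimal resists all four rings.

Our mechanism is built in two steps. We first charge every group the externality that it imposes on the others, measured in virtual valuations. We then add a correction to each agent's payment, depending only on his own report, which restores his individual incentives. The vector $w^i$ tells us how to offset agent $i$'s correction through the other agents' payments so that it cancels inside every possible ring containing $i$.

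We prove Theorem~\ref{thm:main} here. The proof of Theorem~\ref{thm:auction} needs some additional analysis and appears in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We use virtual valuations obtained from linear programming duality \cite{mye84,cdw16}. The version below, in which every type has positive weight, is proved in the appendix.

\begin{lemma}\label{lem:virtual}
In every finite environment there are an optimal mechanism $(q,t^0)$, weights $\omega_i(s)>0$, and functions of the form $\phi_i(x,s)=\sum_{s'}\mu_i(s,s')v_i(x,s')$ with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $\theta$, the lottery $q(\theta)$ maximizes the virtual surplus $v_0(x)+\sum_i\phi_i(x,\theta_i)$.
\item Every mechanism $(\tilde q,\tilde t)$ that is incentive compatible for $i$ satisfies
\[\sum_s\omega_i(s)\tilde U_i(s)\le\EE\big[\phi_i(\tilde q(\theta),\theta_i)-\tilde t_i(\theta)\big],\]
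and $(q,t^0)$ satisfies this with equality.
\end{enumerate}
\end{lemma}

We keep $q$ and change the payments. Let $W(\theta)=v_0(q(\theta))+\sum_i\phi_i(q(\theta),\theta_i)$ be the maximal virtual surplus, and define
\begin{align*}
D_i(\theta)&=\EE[W\mid\theta_1,\dots,\theta_i]-\EE[W\mid\theta_1,\dots,\theta_{i-1}],\\
\pi_i(\theta_i)&=\EE[\phi_i(q(\theta),\theta_i)-t^0_i(\theta)\mid\theta_i],\qquad\bar\pi_i=\EE[\pi_i],\\
h_i(\theta_i)&=\pi_i(\theta_i)-\bar\pi_i-\EE[D_i\mid\theta_i].
\end{align*}
Conditional expectations are taken by integrating out the remaining types, so they are defined at every point. Note that $\EE[h_i]=0$. With $w^1,\dots,w^n$ as in Equation~\ref{eq:w}, the new payments are
\begin{equation}\label{eq:payment}
t_i(\theta)=\phi_i(q(\theta),\theta_i)-\bar\pi_i-D_i(\theta)-\sum_{j\in N}w^j_i\,h_j(\theta_j).
\end{equation}

Since $w^i_i=1$ and the other $h_j$ have mean zero,
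\[\EE[t_i\mid\theta_i]=\EE[\phi_i(q(\theta),\theta_i)\mid\theta_i]-\pi_i(\theta_i)=\EE[t_i^0\mid\theta_i].\]
Thus $(q,t)$ has the same interim payments as $(q,t^0)$. It is therefore feasible, has value $\OPT$, and gives the same payoffs $U_i$. The next claim limits what a ring can achieve against it.

\begin{claim}\label{claim:ring}
For every $C\in\CC$ and every mediator for $C$,
\[\sum_{i\in C}\EE\big[\phi_i(\tilde q(\theta),\theta_i)-\tilde t_i(\theta)\big]\le\sum_{i\in C}\bar\pi_i.\]
Equality holds only if $\tilde q(\theta)$ maximizes the virtual surplus almost surely.
\end{claim}

The claim is all that we need. Combined with Lemma~\ref{lem:virtual}(ii), it shows that every side contract for $C$ satisfies
\[\sum_{i\in C}\sum_s\omega_i(s)\tilde U_i(s)\le\sum_{i\in C}\bar\pi_i=\sum_{i\in C}\sum_s\omega_i(s)U_i(s).\]
All weights are positive, so the side contract is not profitable.

\begin{proof}[Proof of Claim~\ref{claim:ring}]
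We sum Equation~\ref{eq:payment} over $i\in C$ and integrate out the outsiders' types. We have $\sum_{j\in N}D_j=W-\EE[W]$, and integrating $D_j$ over $\theta_j$ gives zero. Hence
\[\sum_{i\in C}\EE[D_i\mid\theta_C]=\EE[W\mid\theta_C]-\EE[W].\]
The term $h_j$ has coefficient $-\sum_{i\in C}w^j_i$. For $j\in C$ this coefficient is zero by Equation~\ref{eq:w}, and for $j\notin C$ the term integrates to zero. So at every $\theta_C$,
\begin{equation}\label{eq:ringpay}
\sum_{i\in C}\EE[t_i\mid\theta_C]=\EE[W]-\sum_{i\in C}\bar\pi_i-\EE\Big[v_0(q(\theta))+\sum_{j\notin C}\phi_j(q(\theta),\theta_j)\;\Big|\;\theta_C\Big].
\end{equation}
The mediator's report $\hat\theta_C$ is independent of $\theta_{\oC}$, so we may evaluate Equation~\ref{eq:ringpay} at $\hat\theta_C$ and take expectations. Reallocation changes neither $v_0$ nor any $\phi_j$ with $j\notin C$, and side payments sum to zero. We obtain
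\[\sum_{i\in C}\EE\big[\phi_i(\tilde q(\theta),\theta_i)-\tilde t_i(\theta)\big]=\sum_{i\in C}\bar\pi_i+\EE\Big[v_0(\tilde q(\theta))+\sum_{j\in N}\phi_j(\tilde q(\theta),\theta_j)-W(\theta)\Big].\]
The last integrand is nonpositive, and it vanishes only where $\tilde q(\theta)$ maximizes the virtual surplus.
\end{proof}
\noindent This proves part (a).
\end{proof}

For part (b) we build an environment in which the isolated agent, with the help of any one accomplice, can change the distribution of his report without changing the efficient outcome. A ring can make this change in either direction, so its total payment must be almost insensitive to it. By linearity, the isolated agent's own payment must be almost insensitive as well, and this is incompatible with optimality.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Say that agent $1$ is isolated, so that $\one_{\{1\}}=\sum_Cc_C\one_C$, where the sum is over the rings in $\CC$ that contain $1$. This forces $n\ge3$. Let $J=\{2,\dots,n\}$. Constants in $O(\cdot)$ depend only on $n$ and the numbers $c_C$.

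\medskip\noindent\textbf{The environment.} There is one yes-or-no issue for each $j\in J$, so $X=\{0,1\}^J$. The type of agent $1$ is a uniformly random ideal point $d\in\{0,\frac12,1\}^J$. Agent $j\in J$ cares only about issue $j$, and his type $\theta_j\in\{0,1\}$ is uniform. The valuations are
\[v_0=0,\qquad v_1(x,d)=\tfrac18\one\{d=0\}-\|x-d\|_2^2,\qquad v_j(x,\theta_j)=-\tfrac12(x_j-\theta_j)^2.\]
(Adding a constant would make them positive without affecting the argument.) The efficient rule $q^*$ sets $x_j=d_j$ if $d_j\in\{0,1\}$, and $x_j=\theta_j$ if $d_j=\frac12$. Every other outcome loses at least $\frac12$ in total surplus.

Under $q^*$, a report $d'$ makes $x_j$ a Bernoulli variable with mean $d'_j$. Consider the payments
\[T_1^*(d)=\tfrac18\one\{d=0\}-\sum_{j\in J}d_j(1-d_j),\qquad T_j^*=-\tfrac16\quad(j\in J).\]
Every truthful type has payoff zero. Type $d$ of agent $1$ gets at most $\frac18-\|d-d'\|_2^2\le-\frac18$ from a report $d'\ne d$, and agent $j\in J$ gets $-\frac16$ from lying. So this mechanism is feasible, every lie costs at least $\frac18$, and $\OPT$ equals the expected efficient surplus.

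Now let $(q,t)$ be feasible with value at least $\OPT-\delta$. Its value is its expected surplus minus $\sum_i\EE[U_i(\theta_i)]$. Therefore its outcome differs from $q^*(\theta)$ with probability at most $2\delta$, and
\begin{equation}\label{eq:close}
U_i(s)=O(\delta),\qquad T_i(s)=T_i^*(s)+O(\delta)\qquad\text{for all $i$ and $s$.}
\end{equation}

\medskip\noindent\textbf{The ring.} Let $\sigma(0)=\sigma(1)=\frac12$ and $\sigma(\frac12)=-1$, and set
\[\nu(d)=\prod_{j\in J}\sigma(d_j),\qquad a_i=\EE[\nu(d)\,t_i(\theta)].\]
The factors of $\nu$ are independent with mean zero, and there are at least two of them. Thus $\nu$ is orthogonal to every function of a single coordinate $d_j$. By Equation~\ref{eq:close},
\[a_1=\EE[\nu(d)T_1^*(d)]+O(\delta)=\tfrac18\cdot6^{-(n-1)}+O(\delta).\]
We also have $a_1=\sum_Cc_C\sum_{i\in C}a_i$. So for small $\delta$ there are a ring $C\in\CC$ containing $1$ and a sign $\epsilon\in\{-1,1\}$ with
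\[\epsilon\sum_{i\in C}a_i\le-c,\qquad\text{where } c=\frac{6^{-(n-1)}}{16\sum_{C'}|c_{C'}|}.\]

\medskip\noindent\textbf{The side contract.} Fix $j\in C\setminus\{1\}$. The six values of the pair $(d_j,\theta_j)$ fall into two triples according to the efficient decision on issue $j$:
\[\{(0,0),(0,1),(\tfrac12,0)\}\qquad\text{and}\qquad\{(1,0),(1,1),(\tfrac12,1)\}.\]
The mediator replaces $(d_j,\theta_j)$ by a pair $(\hat d_j,\hat\theta_j)$ from the same triple, chosen with probability $(1+\epsilon\nu(\hat d))/3$, and leaves all other coordinates alone. These are valid probabilities, because $|\nu|\le1$ and $\sigma(\hat d_j)$ sums to zero over each triple.

The submitted profile $\hat\theta=(\hat\theta_C,\theta_{\oC})$ satisfies $q^*(\hat\theta)=q^*(\theta)$, and its distribution has density $1+\epsilon\nu(\hat d)\le2$ with respect to the prior. This has two consequences. The outcome differs from $q^*(\theta)$ with probability at most $4\delta$. And the ring's expected payment to the principal is
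\[\sum_{i\in C}\big(\EE[t_i]+\epsilon a_i\big)\le\sum_{i\in C}\EE[T_i^*]-c+O(\delta).\]
By Lemma~\ref{lem:split}, the mediator can make the interim payments equal to $T_i^*-u$ for all $i\in C$, where $u\ge c/n-O(\delta)$.

For every type and every report to the mediator, a member's payoff is now within $O(\delta)$ of $u$ plus his corresponding payoff under $(q^*,T^*)$. A lie therefore costs at least $\frac18-O(\delta)$, so for small $\delta$ this is a side contract. By Equation~\ref{eq:close}, every type of every member gains at least $c/n-O(\delta)$, which exceeds $\delta$ when $\delta$ is small enough.
\end{proof}

\begin{remark}\label{rem:robust}
In the spirit of the robust notion of \cite{ck06}, one could tolerate side contracts and ask that the manipulated mechanism remain feasible and keep its value. We do not claim this property for the mechanism in Equation~\ref{eq:payment}. Our negative results do rule it out. Their proofs show that the payoffs $U_i$ of feasible mechanisms converge to a fixed limit as the value tends to $\OPT$. Hence, for the $\delta$ of either theorem, a mechanism and a $\delta$-profitable manipulation of it cannot both be feasible with value sufficiently close to $\OPT$.
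\end{remark}

\section{Future Directions in Collusion by Unknown Rings}
Theorem~\ref{thm:auction} shows that a seller who knows nothing about the ring must give up revenue to deter it, but the proof does not say how much.

\begin{question}
In a regular auction, which mechanism has the largest revenue among those that are $\CC$-proof for the family of all rings? What fraction of $\OPT$ does it guarantee?
\end{question}

Our characterization also rests on two features of the model. Independence is what makes the outsiders' corrections average out in Equation~\ref{eq:ringpay}. And the ring forms only after its members have accepted the mechanism, so it cannot escape a payment by withdrawing a member. It would be interesting to characterize the families that can be resisted when types are correlated, or when rings coordinate participation as in \cite{pav08,ck09}.

\appendix
\section{Details Omitted from Section~\ref{sec:main}}

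\begin{proof}[Proof of Lemma~\ref{lem:virtual}]
The feasible mechanisms form a nonempty polyhedron. Let $V$ denote the value of a mechanism and let $R=\sum_i\EE[U_i(\theta_i)]$. The feasible pairs $(V,R)$ form a polyhedron in the plane on which $R\ge0$ and $V+R$ is bounded above. It contains no line, so for each $\epsilon\in(0,1]$ the function $V+\epsilon R$ is maximized at one of its finitely many vertices. Some vertex is a maximizer for arbitrarily small $\epsilon$, and hence also maximizes $V$. We may thus fix $\epsilon>0$ and a feasible $(q,t^0)$ that maximizes both $V$ and $V+\epsilon R$.

Apply linear programming duality to the second objective. We obtain multipliers $\alpha_i(s,s')\ge0$ for the incentive constraints and $\lambda_i(s)\ge0$ for the participation constraints, which vanish on the constraints that are slack at $(q,t^0)$. Let $p_i(s)=\Pr[\theta_i=s]$, let $\omega_i(s)=\epsilon p_i(s)+\lambda_i(s)>0$, and define
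\[\Phi_i=\sum_s\omega_i(s)U_i(s)+\sum_{s,s'}\alpha_i(s,s')\big(U_i(s)-U_i(s,s')\big).\]
Then $(q,t^0)$ maximizes the Lagrangian $V+\sum_i\Phi_i$ over all mechanisms, feasible or not. Grouping the terms of $\Phi_i$ by the report shows that, for any mechanism $(\tilde q,\tilde t)$,
\[\Phi_i=\EE\big[\phi_i(\tilde q(\theta),\theta_i)-\xi_i(\theta_i)\tilde t_i(\theta)\big],\]
where
\begin{align*}
p_i(s)\phi_i(x,s)&=\Big(\omega_i(s)+\sum_{s'}\alpha_i(s,s')\Big)v_i(x,s)-\sum_{s'}\alpha_i(s',s)v_i(x,s'),\\
p_i(s)\xi_i(s)&=\omega_i(s)+\sum_{s'}\alpha_i(s,s')-\sum_{s'}\alpha_i(s',s).
\end{align*}
Payments are unrestricted and the Lagrangian has a maximum, so $\xi_i\equiv1$. The Lagrangian is therefore the expected virtual surplus. Every profile has positive probability, so (i) follows. For (ii), the second sum in the definition of $\Phi_i$ is nonnegative for a mechanism that is incentive compatible for $i$, and it is zero at $(q,t^0)$.
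\end{proof}

For auctions we use the following results of Myerson \cite{mye81}. Let $Q_i(s)$ be the probability that bidder $i$ receives the item when he reports $s$. A mechanism is incentive compatible for $i$ if and only if $Q_i$ is nondecreasing and $U_i(s)=U_i(0)+\int_0^sQ_i$. In that case,
\begin{equation}\label{eq:myerson}
\EE[t_i]=\EE[\varphi_i(\theta_i)Q_i(\theta_i)]-U_i(0).
\end{equation}
The optimal auction uses the rule $q^*$ that awards the item to a bidder with the highest virtual value when that value is positive, and it gives each type $0$ a payoff of zero. We mark its interim quantities with a star.

\begin{proof}[Proof of Theorem~\ref{thm:auction}(a)]
Define payments by Equation~\ref{eq:payment}, taking $(q,t^0)$ to be the optimal auction and $\phi_i(x,s)=\varphi_i(s)\one\{x=i\}$. Neither the computation of the interim payments nor Claim~\ref{claim:ring} used finiteness, so both still hold. Here $\bar\pi_i=U_i^*(0)=0$.

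Consider a side contract for $C\in\CC$ under which no type of any member loses. By Equation~\ref{eq:myerson} and Claim~\ref{claim:ring}, $\sum_{i\in C}\tilde U_i(0)\le0$. Each term is nonnegative, so all terms vanish and the claim holds with equality. The maximizer of the virtual surplus is almost surely unique, so $\tilde Q_i=Q_i^*$ almost everywhere. Hence $\tilde U_i=U_i^*$ for all $i\in C$, and the side contract is not profitable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auction}(b)]
Suppose that no such $\delta$ exists. Then for every integer $m\ge1$ there is a feasible mechanism $(q^m,t^m)$, with revenue at least $\OPT-1/m$, in which no ring in $\CC$ has a $(1/m)$-profitable side contract. We will deduce that $r_1=\dots=r_n$. The idea is that, in the limit, each ring faces a price list for its probability of winning. These lists are tied together because payments add up across bidders, and no list can have a kink at the reserve.

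By Equation~\ref{eq:myerson}, the revenue shortfall is $\sum_iU_i^m(0)$ plus the expected loss of virtual surplus. The maximizer of the virtual surplus is almost surely unique, so $q^m\to q^*$ in $L^1$ and $U_i^m(0)\to0$. It follows that $Q_i^m\to Q_i^*$ and $T_i^m\to T_i^*$ in $L^1$, and that $U_i^m\to U_i^*$ uniformly.

For a nonempty set $C$ and a bounded function $\ell$ of $\theta_C$, write
\[A_C^m(\ell)=\EE\Big[\ell(\theta_C)\sum_{i\in C}t_i^m(\theta)\Big].\]
A \emph{plan} for a ring $C$ is a random map from $\theta_C$ to a report $\hat\theta_C$ and to a member who receives the item if the ring wins it. We require that $\hat\theta_C$ have a bounded density $1+\ell$ with respect to the prior. The plan then raises the ring's expected payment by $A_C^m(\ell)$. Let $\tilde Q_i$ be member $i$'s interim probability of receiving the item when the plan is used against $q^*$.

\begin{lemma}\label{lem:limit}
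Let $C\in\CC$. Consider a plan such that, for every $i\in C$, the function $\tilde Q_i$ agrees almost everywhere with a nondecreasing function, and $\int_0^s\tilde Q_i\ge\int_0^sQ_i^*$ for all $s$. Then
\[\liminf_{m\to\infty}A_C^m(\ell)\ge\sum_{i\in C}\EE\big[\varphi_i\cdot(\tilde Q_i-Q_i^*)\big].\]
\end{lemma}

\begin{proof}
Against $q^m$, the plan gives interim probabilities $\tilde Q_i^m$. Since $\ell$ is bounded, they converge to $\tilde Q_i$ in $L^1$, and hence in $L^2$. They need not be monotone, so we iron them by resampling, as in \cite{hl10}.

Cut $[0,\bar\theta_i]$ into $m$ equal intervals. Before running the plan, the mediator replaces member $i$'s stated type by a fresh draw from $F_i$ conditioned on its interval. While two adjacent intervals have decreasing probabilities of receiving the item, merge them. The types fed to the plan are still independent with distributions $F_i$. So these operations affect neither the ring's expected payment nor the interim probabilities of the other members.

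This is the pool-adjacent-violators algorithm. Its output $\bar Q_i^m$ is the projection of $\tilde Q_i^m$, in $L^2(F_i)$, onto the convex cone of nondecreasing step functions on the $m$ intervals \cite{bbbb72}. Projections are nonexpansive, and the projections of the monotone function $\tilde Q_i$ converge to $\tilde Q_i$. Hence $\bar Q_i^m\to\tilde Q_i$ in $L^2$.

By Lemma~\ref{lem:split} and Equation~\ref{eq:myerson}, there is a side contract that gives each member $i$ the payoff $u^m+\int_0^s\bar Q_i^m$ at type $s$, where
\[|C|\,u^m=\sum_{i\in C}\EE[\varphi_i\bar Q_i^m]-\sum_{i\in C}\EE[t_i^m]-A_C^m(\ell)=\sum_{i\in C}\EE\big[\varphi_i\cdot(\tilde Q_i-Q_i^*)\big]-A_C^m(\ell)+o(1).\]
By the hypothesis on the integrals, every type gains at least $u^m-o(1)$, uniformly over types. The side contract is not $(1/m)$-profitable, so $\limsup u^m\le0$.
\end{proof}

Define the \emph{score} of bidder $i$ as $z_i=\max(\varphi_i(\theta_i),0)$, and let $z_C=\max_{i\in C}z_i$. Let $G_i$ be the distribution function of $z_i$, and let $G_C=\prod_{i\in C}G_i$, with $G_\emptyset=1$. Under $q^*$, the probability that $C$ wins given $\theta_C$ is
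\[\chi_C=G_{\oC}(z_C)\one\{z_C>0\}.\]
Fix $\bar z$ with $0<\bar z<\min_i\bar\theta_i$. On $[0,\bar z]$, the function $G_i=F_i\circ\varphi_i^{-1}$ is positive and has a positive continuous derivative. On this interval we put $\rho_i=G_i'/G_i$ and $\rho_C=\sum_{i\in C}\rho_i$, so that $G_C'=\rho_CG_C$. Unless stated otherwise, plans hand the item to a member with the highest true score.

\begin{claim}\label{claim:free}
If $C\in\CC$, $\ell$ is bounded, and $\EE[\ell\mid\chi_C]=0$, then $A_C^m(\ell)\to0$.
\end{claim}

\begin{proof}
By scaling, assume that $|\ell|\le1$. Draw $\hat\theta_C$ from the prior conditioned on the true value of $\chi_C$, reweighted by $1+\ell$. This plan has density $1+\ell$, and $\tilde Q_i=Q_i^*$ almost everywhere. Lemma~\ref{lem:limit} gives $\liminf A_C^m(\ell)\ge0$. The same holds for $-\ell$.
\end{proof}

We next identify the price lists. Given numbers $\gamma,\beta_1,\dots,\beta_n$ and continuous functions $\kappa_1,\dots,\kappa_n$ on $[0,\bar z]$, define for each nonempty $C\ne N$
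\begin{equation}\label{eq:bg}
b_C=\gamma+\sum_{j\notin C}\beta_j,\qquad g_C=\frac{\sum_{j\notin C}\kappa_j}{\rho_{\oC}},
\end{equation}
\[P_C(z)=b_C\,G_{\oC}(0)\one\{z>0\}+\int_0^{\min(z,\bar z)}g_C(u)\,G_{\oC}'(u)\,du.\]
Under the price list $P_C$, the smallest positive probability of winning costs $b_C$ per unit, and further probability costs $g_C$ at the margin.

\begin{claim}\label{claim:prices}
After passing to a subsequence, we can choose $\gamma$, $\beta_j$ and $\kappa_j$ so that the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $i$, $b_{\{i\}}=g_{\{i\}}(0)=r_i$.
\item If $C\in\CC\setminus\{N\}$, $\ell$ is bounded, and $\EE[\ell\,\one\{z_C\le z\}]=0$ for all $z\ge\bar z$, then $A_C^m(\ell)\to\EE[\ell\,P_C(z_C)]$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\eta$ be a Lipschitz function on $[0,\infty)$ that vanishes on $[\bar z,\infty)$. Define a bounded function of $\theta_i$ by
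\[\ell_i^\eta=\begin{cases}-\eta(0)&\text{if }z_i=0,\\-\eta(z_i)-\eta'(z_i)/\rho_i(z_i)&\text{if }0<z_i<\bar z,\\0&\text{if }z_i\ge\bar z.\end{cases}\]
The product rule gives $\EE[\ell_i^\eta\one\{z_i\le z\}]=-\eta(z)G_i(z)$. By independence, for every $C$ containing $i$, the function $\ell=\ell_i^\eta$ satisfies
\begin{equation}\label{eq:eta}
\EE[\ell\,\one\{z_C\le z\}]=-\eta(z)G_C(z)\qquad\text{for all }z\ge0.
\end{equation}
Two functions satisfying Equation~\ref{eq:eta} have the same conditional expectation given $z_C$. By Claim~\ref{claim:free}, if $C\in\CC$ then their values under $A_C^m$ differ by $o(1)$.

We begin with the ring $N$. If $\eta(0)=0$, then $\ell_i^\eta$ has mean zero and vanishes when $z_N=0$. So $\EE[\ell_i^\eta\mid\chi_N]=0$, and $A_N^m(\ell_i^\eta)\to0$. Moreover, $A_N^m(\ell)$ is bounded in $m$ whenever $|\ell|\le1$ and $\EE[\ell]=0$. Indeed, the mediator can ignore the members' types, draw a report with density $1\pm\ell$, and split the expected bill equally. For one of the two signs every type then gets at least $(|A_N^m(\ell)|-\OPT)/n$, whereas the payoffs $U_i^m$ are uniformly bounded. Now fix one $\eta_0$ with $\eta_0(0)=1$, and pass to a subsequence along which $A_N^m(\ell_1^{\eta_0})$ converges. Call the limit $\gamma G_N(0)$. By linearity, for all $i$ and $\eta$,
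\begin{equation}\label{eq:grand}
A_N^m(\ell_i^\eta)\to\gamma\,G_N(0)\,\eta(0).
\end{equation}

The linear map that sends $(\beta_j)_j$ to $(\sum_{j\ne i}\beta_j)_i$ is invertible. We can therefore define $\beta_j$ and $\kappa_j$ by requiring, for all $i$,
\[\gamma+\sum_{j\ne i}\beta_j=r_i,\qquad\sum_{j\ne i}\kappa_j=\varphi_i^{-1}\cdot\rho_{N\setminus\{i\}}.\]
Then $b_{\{i\}}=r_i$ and $g_{\{i\}}=\varphi_i^{-1}$, which gives (i). Since $T_i^*(s)=sQ_i^*(s)-\int_0^sQ_i^*$, integration by parts also gives $T_i^*(\theta_i)=P_{\{i\}}(z_i)$ whenever $z_i\le\bar z$.

Set $L_j(\eta)=\beta_jG_N(0)\eta(0)+\int_0^{\bar z}\eta\,G_N\kappa_j$. If $\ell$ satisfies Equation~\ref{eq:eta} for a nonempty $C\neq N$, then $\EE[\ell\,\one\{z_C>z\}]=\eta(z)G_C(z)$. Fubini's theorem then yields
\begin{equation}\label{eq:fubini}
\EE[\ell\,P_C(z_C)]=\gamma\,G_N(0)\eta(0)+\sum_{j\notin C}L_j(\eta).
\end{equation}

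We compare this with the actual payments. For $i\ne j$,
\[-\EE[\ell_i^\eta t_j^m]=A^m_{N\setminus\{j\}}(\ell_i^\eta)-A_N^m(\ell_i^\eta).\]
Both $N$ and $N\setminus\{j\}$ lie in $\CC$. So the right side equals $e_j^m+o(1)$ for a number $e_j^m$ that does not depend on $i$. Together with Equation~\ref{eq:grand}, this shows that for every set $C$ and every $i\in C$,
\begin{equation}\label{eq:additive}
A_C^m(\ell_i^\eta)=\gamma\,G_N(0)\eta(0)+\sum_{j\notin C}e_j^m+o(1).
\end{equation}
For $C=\{i\}$, the left side converges to $\EE[\ell_i^\eta T_i^*]=\EE[\ell_i^\eta P_{\{i\}}(z_i)]$. Equation~\ref{eq:fubini} now gives $\sum_{j\ne i}e_j^m\to\sum_{j\ne i}L_j(\eta)$ for every $i$. Hence $e_j^m\to L_j(\eta)$ for every $j$.

Finally, let $C$ and $\ell$ be as in (ii), and define $\eta$ by Equation~\ref{eq:eta}. This function vanishes on $[\bar z,\infty)$, and it is Lipschitz because $\ell$ is bounded. For $i\in C$ we have $A_C^m(\ell)=A_C^m(\ell_i^\eta)+o(1)$. By Equations~\ref{eq:additive} and~\ref{eq:fubini}, this converges to $\EE[\ell\,P_C(z_C)]$.
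\end{proof}

\begin{claim}\label{claim:kink}
For every $C\in\CC\setminus\{N\}$, we have $b_C=g_C(0)$.
\end{claim}

\begin{proof}
We specify plans by the score $\hat z_C$ that the ring reports; the report itself is drawn from the prior conditioned on that score. The plans below move scores only within $[0,2\epsilon]$, for a small $\epsilon<\bar z/2$. They have bounded densities, because $z_C$ has an atom at $0$ and a density on $(0,\bar z]$ that is bounded above and away from zero. If such a plan meets the hypotheses of Lemma~\ref{lem:limit}, then Claim~\ref{claim:prices} gives
\begin{equation}\label{eq:test}
\EE\big[P_C(\hat z_C)-P_C(z_C)\big]\ge\sum_{i\in C}\EE\big[\varphi_i\cdot(\tilde Q_i-Q_i^*)\big].
\end{equation}

\medskip\noindent\textbf{Case 1:} $b_C>g_C(0)$. The unit price $P_C/G_{\oC}$ tends to $b_C$ as $z\downarrow0$, and its derivative is $\rho_{\oC}\cdot(g_C-P_C/G_{\oC})$. So it is strictly decreasing on $(0,2\epsilon]$ for small $\epsilon$. When $0<z_C\le\epsilon$, let the ring report the score $z_C+\epsilon$ with probability $G_{\oC}(z_C)/G_{\oC}(z_C+\epsilon)$, and the score $0$ otherwise. In all other cases it reports $z_C$. Its probability of winning is unchanged, so $\tilde Q_i=Q_i^*$ and the right side of Equation~\ref{eq:test} is zero. The left side is negative, a contradiction.

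\medskip\noindent\textbf{Case 2:} $b_C<g_C(0)$. Fix $i\in C$. The ring reports its true score, with two exceptions. All asymptotics in this case are for $\epsilon\to0$.

First, if $0<z_i=z_C<\epsilon$, the ring reports the score $z_C/2$. This lowers the interim probability of $i$, at the types with $0<z_i<\epsilon$, to $G_{C\setminus\{i\}}(z_i)G_{\oC}(z_i/2)$. That quantity is increasing in $z_i$ and is at least $G_{N\setminus\{i\}}(0)>0$. Let $H$ be the area removed from under the graph of $Q_i^*$. Then $H>0$ and $H=O(\epsilon^2)$.

Second, if $z_C=0$ and $r_i-\epsilon<\theta_i\le r_i$, then with probability $p$ the ring reports a score that is uniform on $(0,\epsilon)$ and assigns the item to $i$. On this interval of types, the interim probability of $i$ rises from $0$ to a constant that is proportional to $p$ and at least $p\,G_{N\setminus\{i\}}(0)$. Choose $p=O(\epsilon)$ so that the constant equals $H/\epsilon$.

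For small $\epsilon$, the function $\tilde Q_i$ is nondecreasing. The added area equals the removed area and lies to its left, so $\int_0^s\tilde Q_i\ge\int_0^sQ_i^*$ for all $s$. The other members' interim probabilities are unchanged. Thus Equation~\ref{eq:test} applies. Each exception changes the ring's overall probability of winning by $(f_i(r_i)+o(1))H$. The first saves $g_C(0)+o(1)$ per unit of probability, and the second costs $b_C+o(1)$ per unit. So the left side of Equation~\ref{eq:test} is
\[f_i(r_i)\big(b_C-g_C(0)\big)H+o(H).\]
The right side is $o(H)$, because $\varphi_i=O(\epsilon)$ wherever $\tilde Q_i\ne Q_i^*$. For small $\epsilon$ this is again a contradiction.
\end{proof}

Let $S$ be any set of one or two bidders. Its complement is either a ring in $\CC$ or a single bidder. By Claim~\ref{claim:kink} or Claim~\ref{claim:prices}(i), respectively, together with Equation~\ref{eq:bg},
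\[\Big(\gamma+\sum_{j\in S}\beta_j\Big)\rho_S(0)=\sum_{j\in S}\kappa_j(0).\]
Subtracting the equations for $S=\{i\}$ and $S=\{j\}$ from the one for $S=\{i,j\}$ leaves
\[\beta_i\rho_j(0)+\beta_j\rho_i(0)=0\qquad\text{for all }i\ne j.\]
So any two of the numbers $\beta_j/\rho_j(0)$ sum to zero. There are at least three of them, so they all vanish. Hence $r_i=b_{\{i\}}=\gamma$ for every $i$, contrary to the assumption that the monopoly prices are not all equal.
\end{proof}
\end{document}
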